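\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.2in},centering,letterpaper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uad}{u_{\mathrm{ad}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of Diffusive Mixing\\ for Large Phase Offsets}
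\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Iyer and Sandstede on spectrally stable wave trains in reaction-diffusion systems: a slowly varying phase offset of any size spreads diffusively and approaches a self-similar Burgers front. The phase is defined by a viscous Hamilton--Jacobi equation with a feedback term. The feedback opens a spectral gap for the remainder, and one weighted $L^2$ estimate then reduces the problem to a scalar equation. No renormalization group, mode filters or Green's function bounds are needed. The smallness threshold depends only on the wave train, and no condition is placed on the shape of the initial phase.
\end{abstract}

\section{Introduction}

This paper concerns the reaction-diffusion system
\begin{equation}\label{rd}
\p_t u = D\p_{xx}u+f(u),\qquad t\ge 0,\quad x\in\R,\quad u\in\R^d,
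\end{equation}
with $D$ symmetric and positive definite and $f$ smooth. A wave train is a solution $u_0(kx-\omega t;k)$ whose profile is nonconstant and $2\pi$-periodic. We study data that join two translates of one wave train:
\begin{equation}\label{data}
u(0,x)=u_0(kx+\phi_0(x);k)+v_0(x),\qquad \phi_0(\pm\infty)=\phi_\pm,\qquad \phi_d:=\phi_+-\phi_- .
\end{equation}

For a small offset $\phi_d$, Sandstede, Scheel, Schneider and Uecker \cite{SSSU} showed that the phase converges to a self-similar front. Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ1,JNRZ2} treated small offsets by semigroup estimates. Iyer and Sandstede \cite{IS} reached arbitrary $\phi_d$. They start from the mode-filtered system of \cite{SSSU} and run a renormalization group iteration in two stages, the second of which requires a theory of the linearization about large Burgers profiles. More recently, Alexopoulos and de Rijk \cite{AdR} extended the $L^\infty$ theory of \cite{dR} to bounded phases $\phi_0$, with a smallness threshold that depends on $\|\phi_0\|_{L^\infty}$. They defer convergence to the front to future work. Our purpose is to prove the theorem of \cite{IS} directly from \eqref{rd}.

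As in \cite{IS}, we write
\[
\|g\|_{H^2(2)}=\|(1+x^2)g\|_{H^2},\qquad e_*(z)=\frac1{\sqrt{4\pi}}\int_{-\infty}^z e^{-y^2/4}\ud y .
\]

\subsection{Main Results}

Fix a wave train with $k\neq0$ and abbreviate $u_0=u_0(\cdot\,;k)$. The profile solves
\begin{equation}\label{profile}
k^2D\p_\theta^2u_0+\omega\p_\theta u_0+f(u_0)=0 .
\end{equation}
Let $\cL=k^2D\p_\theta^2+\omega\p_\theta+f'(u_0)$. With $c_p=\omega/k$, the Bloch operators of $\cL$ on $L^2_{\rm per}(0,2\pi)$ are
\[
\cL_\xi=D(k\p_\theta+i\xi)^2+c_p(k\p_\theta+i\xi)+f'(u_0),\qquad |\xi|\le |k|/2 .
\]
We assume spectral stability in the sense of \cite{SSSU,IS}.

\begin{hypothesis}\label{hyp}
The spectra of the operators $\cL_\xi$ lie in $\{\re\lambda<0\}$, apart from an algebraically simple eigenvalue $0$ of $\cL_0$. Its continuation $\lambda(\xi)$ satisfies $\re\lambda(\xi)\le-\alpha_0\xi^2$ near $\xi=0$, for some $\alpha_0>0$.
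\end{hypothesis}

By the implicit function theorem, \eqref{profile} has a smooth family of solutions $u_0(\cdot\,;\kappa)$, $\omega(\kappa)$ for wavenumbers $\kappa$ near $k$. Set
\[
c_g=\omega'(k),\qquad \alpha=-\tfrac12\lambda''(0)>0,\qquad \beta=-\tfrac12\omega''(k).
\]

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} and $\beta\ne0$. There is a $\delta>0$, depending only on \eqref{rd} and the wave train, with the following property. Let $\rho<\infty$ be arbitrary, and let the data \eqref{data} satisfy
\begin{align}
\|\phi_0'\|_{H^2(2)}+\|v_0\|_{H^2(2)}&\le\rho,\label{loc}\\
\|\phi_0'\|_{L^\infty}+\|v_0\|_{H^1}&\le\delta.\label{small}
\end{align}
Then the solution of \eqref{rd} is global, and for every $\sigma>0$ and $t\ge0$,
\begin{equation}\label{concl}
\sup_{x\in\R}\Big|u(t,x)-u_0\Big(kx-\omega t+\phi^*\Big(\frac{x-c_gt}{\sqrt{\alpha(1+t)}}\Big);k\Big)\Big|\le C(\rho,\sigma)(1+t)^{-\frac12+\sigma},
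\end{equation}
where
\begin{equation}\label{front}
\phi^*(z)=\phi_-+\frac\alpha\beta\log\big(1+Ae_*(z)\big),\qquad \log(1+A)=\frac\beta\alpha\phi_d .
\end{equation}
\end{theorem}

\begin{remark}[Comparison with \cite{IS}]
This contains \cite[Theorem 1.1]{IS}, where time starts at $1$. The smallness assumption made there implies \eqref{small}, by Fourier inversion and Parseval's identity. That theorem also bounds the $H^2(2)$ distance from $\phi_0'$ to a dilated Burgers profile by an arbitrary number $\rho_*$, and asserts that $\delta$ depends on $\phi_d$ but not on $\rho_*$. Our $\delta$ depends on neither. We have written the front in the self-similar variable and normalized it so that $\phi^*(\pm\infty)=\phi_\pm$.

We display the dependence of the constant in \eqref{concl} on the weighted norms of the data; compare the constant $C(\phi_d,\rho_*)$ at the end of \cite[Section 6]{IS}. Some such dependence is necessary. Translating the data by many periods translates the solution, but changes neither \eqref{small} nor $\phi^*$.
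\end{remark}

\begin{remark}[Notation]
Up to the end of Section \ref{s.global}, constants in $\lesssim$ and $O(\cdot)$ depend only on \eqref{rd} and the wave train, unless a subscript says otherwise. The heat kernel is $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. The outside tools we use are Parseval's identity for the Bloch transform, perturbation theory for a simple eigenvalue \cite{Kato}, and the basic theory of analytic semigroups and semilinear parabolic equations \cite{Lun}.
\end{remark}

\subsection{Outline of Proof}

\subsubsection*{A Phase Equation with Feedback}
We write $u$ as a modulated wave train plus a remainder $v$, using the long-wave expansion of \cite{DSSS}. The phase is \emph{defined} by
\[
\phi_t=\alpha\phi_{xx}+H(\phi_x)+R,\qquad H(q)=\beta q^2+O(q^3),
\]
where $R$ is a small multiple of a local average of the translational component of $v$. This feedback makes the linear equation for $v$ exponentially stable. It follows that, as long as $|\phi_x|\lesssim\epsilon$, the forcing $R$ is no larger than $\epsilon\phi_{xx}$ in every slowly varying weighted $L^2$ norm (Proposition \ref{energy}). This estimate is all that the later sections need from the system.

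\subsubsection*{Global Bounds}
The phase equation has no maximum principle, because of $R$. We show instead that, in units where $|\phi_x|\le2$, it obeys a formula of Cole--Hopf type with error $O(\sqrt\tau)$ over any time $\tau\ge1$. Semiconvexity converts an additive error $\sqrt\tau$ into a loss of $\tau^{-1/4}$ in the slope, and these losses are summable over dyadic $\tau$. One continuity argument then gives global existence, boundedness of $\phi$, and $|\phi_x|=O(t^{-1/2})$.

\subsubsection*{Asymptotics}
The function $e^{\beta\phi/\alpha}$ solves a forced heat equation. Proposition \ref{energy} with a polynomial weight shows that the forcing contributes $O(t^{-1/2+\sigma})$.

\medskip
Several ingredients come from earlier work. The Cole--Hopf map is central in \cite{IS}, and is applied to the phase itself in \cite{dR,AdR}. De Rijk and van Winden \cite{dRvW} track planar fronts by a forced Hamilton--Jacobi equation, with a different forcing. Our feedback is a spatially extended version of the relaxation used to track the position of a single front in \cite{KS}. Lemma \ref{long} combines the dissipation identity for the Fisher information \cite{McK} with a weight in the spirit of Evans's adjoint method \cite{Ev}. The summation over scales is modeled on large-scale Lipschitz estimates in homogenization \cite{AL,AS}.

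\section{Modulation Equations}\label{s.mod}

In this section we define $\phi$ and $v$ and derive the equation for $v$. We rescale time so that $\alpha=1$, which preserves $\beta/\alpha$. We also rename $x-c_gt$ as $x$, so that
\begin{equation}\label{rd2}
u_t=Du_{xx}+c_gu_x+f(u).
\end{equation}
Let $\uad$ be the real periodic solution of $\cL^*\uad=0$ for which $\uad\cdot u_0'$ has mean one, and let $u_1=\p_\kappa u_0(\cdot\,;k)$.

\begin{lemma}\label{corr}
There is a smooth, real, periodic function $u_2$ with
\begin{equation}\label{u2}
\cL u_2+(2kD\p_\theta+c_g)u_1+(D-1)u_0'=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cL_\xi=\cL+i\xi(2kD\p_\theta+c_p)+(i\xi)^2D$. Expand the critical eigenvalue as $i\xi\lambda_1+(i\xi)^2+\cdots$ and its eigenfunction as $u_0'+i\xi w_1+(i\xi)^2w_2+\cdots$. The first-order terms, and the derivative of \eqref{profile} in the wavenumber, give
\[
\cL w_1+(2kD\p_\theta+c_p-\lambda_1)u_0'=0,\qquad \cL u_1+(2kD\p_\theta+c_g)u_0'=0 .
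\]
Pairing the difference with $\uad$ shows that $c_p-\lambda_1=c_g$. Hence $w_1-u_1$ is a multiple of $u_0'$, and we may normalize the eigenfunction so that $w_1=u_1$. The second-order terms give \eqref{u2} with $u_2=\re w_2$.
\end{proof}

Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$, $\hat\chi\ge0$ and $\hat\chi(0)=\int\chi=1$; a convolution square will do. Put $\chi_\mu(x)=\mu\chi(\mu x)$, where $\mu\in(0,1)$ will be fixed in Section \ref{s.energy}. Let
\[
H(q)=\omega(k)+c_gq-\omega(k+q)=\beta q^2+O(q^3).
\]

\begin{definition}
Given $\phi$, set $q=\phi_x$, $r=\phi_{xx}$, $\psi=kx-(\omega-kc_g)t+\phi$, and define $v$ and $R$ by
\begin{equation}\label{ansatz}
u=u_0(\psi;k+q)+r\,u_2(\psi)+v,\qquad R=\mu^2\chi_\mu*\big(\uad(\psi)\cdot v\big).
\end{equation}
The phase $\phi$ is the solution of
\begin{equation}\label{phase}
\phi_t=\phi_{xx}+H(\phi_x)+R,\qquad \phi(0)=\chi*\phi_0 .
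\end{equation}
\end{definition}

Local existence is standard. Let $C^m_{ub}$ be the space of functions with bounded, uniformly continuous derivatives up to order $m$. The solution $u$ is continuous in time with values in $C^1_{ub}$, is smooth for $t>0$, and exists as long as it stays bounded. For given $u$, the map $\phi-\phi(0)\mapsto R$ is locally Lipschitz from $C^2_{ub}$ to every $C^m_{ub}$ while $q$ is small. Thus \eqref{phase} is a semilinear heat equation, and $\phi-\phi(0)$ is continuous in time with values in every $C^m_{ub}$. Both $u$ and $\phi$ can be continued as long as $q,r,v$ remain uniformly small.

Our energy density is
\[
E=r^2+r_x^2+|v|^2+|v_x|^2 .
\]
The difference $\phi(0)-\phi_0$ and each derivative of $\phi(0)$ are bounded at $x$ by a multiple of $\int_{x-1}^{x+1}|\phi_0'|$. Therefore
\begin{equation}\label{init}
(E+q^2)(0,x)\lesssim |v_0(x)|^2+|v_0'(x)|^2+\phi_0'(x)^2+\int_{x-1}^{x+1}(\phi_0')^2 .
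\end{equation}

\begin{lemma}\label{resid}
Define the linear operator
\[
Pw=w_t-Dw_{xx}-c_gw_x-f'(u_0(\psi))w+\mu^2u_0'(\psi)\,\chi_\mu*\big(\uad(\psi)\cdot w\big).
\]
While $q,r,v$ are small, $|Pv|\lesssim\cN$ pointwise and uniformly in $\mu$, where
\[
\cN=(|q|+|r|+|v|)(|r|+|R|+|v|)+|r_x|+|r_{xx}|+|R_x|+|R_{xx}| .
\]
\end{lemma}

\begin{proof}
Let a dot denote $\p_t-c_g\p_x$. By \eqref{phase},
\[
\dot\psi=-\omega(k+q)+r+R,\qquad \dot q=-c_gr+O(\cN),\qquad \dot r=O(\cN).
\]
Put $U=u_0(\psi;k+q)$ and $V=ru_2(\psi)$, and evaluate all profiles at $\psi$. Using \eqref{profile} at the wavenumber $k+q=\psi_x$, we find
\begin{align*}
\dot U-DU_{xx}-f(U)&=Ru_0'-r\big[(2kD\p_\theta+c_g)u_1+(D-1)u_0'\big]+O(\cN),\\
\dot V-DV_{xx}-f'(u_0)V&=-r\cL u_2+O(\cN),\\
f(U+V+v)&=f(U)+f'(u_0)(V+v)+O(\cN).
\end{align*}
Insert these into \eqref{rd2}. The terms linear in $r$ cancel by \eqref{u2}.
\end{proof}

\section{Energy Estimates}\label{s.energy}

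This section is devoted to the following estimate.

\begin{proposition}\label{energy}
There are $\mu,\epsilon_*>0$ with the following property. Let $\epsilon:[s,t]\to(0,\epsilon_*]$ be smooth and nonincreasing. Let $W>0$ be locally Lipschitz and integrable on the strip $S=[s,t]\times\R$, and suppose that on $S$
\begin{equation}\label{adm}
|\beta q|,\,|r|,\,|v|\le\epsilon,\qquad |W_x|\le\epsilon W,\qquad |W_t|\le\epsilon^2W .
\end{equation}
Then
\begin{align}
\int (WE)(t)+\iint_S WR^2&\lesssim\int (WE)(s)+\iint_S W\epsilon^2r^2,\label{en1}\\
\int \big(W(E+\epsilon^2q^2)\big)(t)+\iint_S WR^2&\lesssim\int \big(W(E+\epsilon^2q^2)\big)(s)+\iint_S W\epsilon^4q^2.\label{en2}
\end{align}
\end{proposition}

The proof has three steps. We take $\epsilon_*\le\mu^6$, and constants are independent of $\mu$ until $\mu$ is fixed in Step 3. Write $\|w\|_W^2=\iint_SW|w|^2$ and $E_0=\int(WE)(s)$. Since $W$ changes by a bounded factor over distances $1/\mu$, Young's inequality gives
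\begin{equation}\label{Rv}
\|\p_x^jR\|_W\lesssim\mu^{2+j}\|v\|_W,\qquad j=0,1,2 .
\end{equation}

\subsection*{Step 1: The Spectral Gap}

If $\phi$ is constant, then in the variable $\theta=\psi$ the operator $P$ becomes $\p_t-\cA$, where
\[
\cA=\cL-\mu^2B,\qquad Bw=u_0'\,\chi_\mu*(\uad\cdot w),
\]
and the convolution is taken in $\theta/k$.

\begin{lemma}\label{gap}
There is a $c>0$ such that $\|e^{t\cA}\|_{L^2(\R)\to L^2(\R)}\lesssim e^{-c\mu^2t}$ for all small $\mu$ and all $t\ge0$.
\end{lemma}

\begin{proof}
By Parseval's identity it suffices to bound the semigroups of the Bloch operators $\cA_\xi=\cL_\xi-\mu^2B_\xi$ uniformly in $\xi$. If $\uad\cdot w=\sum_j w_je^{ij\theta}$, then
\[
B_\xi w=u_0'\sum_j\hat\chi\Big(\frac{\xi+jk}\mu\Big)w_je^{ij\theta},
\]
so $B_\xi$ is bounded uniformly in $\xi$ and $\mu$.

The operators $\cL_\xi$ are uniformly sectorial. By Hypothesis \ref{hyp} and compactness, there are $\xi_1,c_1>0$ such that their spectra lie in $\{\re\lambda<-2c_1\}$, apart from the simple, uniformly isolated eigenvalue $\lambda(\xi)$ when $|\xi|\le\xi_1$. The resolvents are uniformly bounded on contours around these spectral sets. By a Neumann series, so are the resolvents of $\cA_\xi$ for small $\mu$. The contour integral for the semigroup then gives
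\[
\|e^{t\cA_\xi}\|\lesssim e^{-c_1t}+\mathbf 1_{\{|\xi|\le\xi_1\}}e^{t\re\lambda_\mu(\xi)},
\]
where $\lambda_\mu(\xi)$ is the perturbed eigenvalue. The right and left critical eigenfunctions of $\cL_\xi$ are $u_0'+O(\xi)$ and $\uad+O(\xi)$, so
\[
\lambda_\mu(\xi)=\lambda(\xi)-\frac{\mu^2}{2\pi}\int_0^{2\pi}\uad\cdot B_\xi u_0'\ud\theta+O(\mu^2|\xi|+\mu^4).
\]
Let $m_j$ be the Fourier coefficients of $\uad\cdot u_0'$, so that $m_0=1$. The mean value above equals $\sum_j|m_j|^2\hat\chi((\xi+jk)/\mu)\ge\hat\chi(\xi/\mu)$. Hence, for small $\mu$,
\[
\re\lambda_\mu(\xi)\le-\mu^2\Big[\frac{\alpha_0}2\Big(\frac\xi\mu\Big)^2+\hat\chi\Big(\frac\xi\mu\Big)\Big]+C\mu^4\le-c\mu^2 .\qedhere
\]
\end{proof}

\subsection*{Step 2: Estimate of $v$}

Take a smooth partition of unity $\sum_j\zeta_j=1$ on $\R^2$, subordinate to squares $Q_j$ of side $\mu^{-3}$, with first and second derivatives $O(\mu^3)$. Choose it so that the tripled squares $Q_j^*$ have bounded overlap. By \eqref{phase} and \eqref{adm}, $|\phi_x|+|\phi_t|\lesssim\mu^6$. So on $Q_j^*\cap S$ the weight $W$ is comparable to a constant $W_j$, and $\phi=\phi_j+O(\mu^3)$ for a constant $\phi_j$. Let $P_j$ be $P$ with $\phi$ replaced by $\phi_j$. Then
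\[
\|P_j(\zeta_jv)-\zeta_jPv\|_{L^2(S)}\lesssim\mu^3\big\||v|+|v_x|\big\|_{L^2(Q_j^*\cap S)} .
\]
For the convolution term, which carries a factor $\mu^2$, we used that $\zeta_j(t,x)-\zeta_j(t,y)=O(\mu^2)$ when $|x-y|\le1/\mu$. By Lemma \ref{gap}, Duhamel's formula and Young's inequality in time,
\[
\mu^2\|\zeta_jv\|_{L^2(S)}\lesssim\|(\zeta_jv)(s)\|_{L^2}+\|P_j(\zeta_jv)\|_{L^2(S)} .
\]
Square, multiply by $W_j$ and sum over $j$:
\begin{equation}\label{v1}
\mu^4\|v\|_W^2\lesssim E_0+\|Pv\|_W^2+\mu^6\big(\|v\|_W^2+\|v_x\|_W^2\big).
\end{equation}
Next, $\|v_t-Dv_{xx}-c_gv_x\|_W\lesssim\|v\|_W+\|Pv\|_W$. Testing this expression against $Wv$ and then against $-(Wv_x)_x$, and using $D>0$, gives the usual parabolic estimate
\begin{equation}\label{v2}
\int \big(W(|v|^2+|v_x|^2)\big)(t)+\|v_x\|_W^2\lesssim E_0+\|v\|_W^2+\|Pv\|_W^2 .
\end{equation}

\subsection*{Step 3: Estimate of the Phase}

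If $p_t=p_{xx}+b_x$, then integration by parts and \eqref{adm} give
\begin{equation}\label{heat}
\frac{\mathrm d}{\mathrm dt}\int Wp^2+\int Wp_x^2\le C\int W(\epsilon^2p^2+b^2).
\end{equation}
Apply this with $p=r$, $b=H'(q)r+R_x$, and then with $p=r_x$, $b=H'(q)r_x+H''(q)r^2+R_{xx}$. Since $|H'(q)|+|r|\lesssim\epsilon$, we obtain from \eqref{Rv} that
\begin{equation}\label{r1}
\int \big(W(r^2+r_x^2)\big)(t)+\|r_x\|_W^2+\|r_{xx}\|_W^2\lesssim E_0+\|\epsilon r\|_W^2+\mu^6\|v\|_W^2 .
\end{equation}
By Lemma \ref{resid} and \eqref{Rv}, the right-hand side of \eqref{r1} also bounds $\|Pv\|_W^2$. So \eqref{v1} and \eqref{v2} yield
\[
\mu^4\|v\|_W^2\lesssim E_0+\|\epsilon r\|_W^2+\mu^6\|v\|_W^2 .
\]
Fix $\mu$ so small that the last term is absorbed. Now \eqref{Rv}, \eqref{v2} and \eqref{r1} give \eqref{en1}.

Finally, take $p=q$, $b=H(q)+R$ in \eqref{heat} and multiply by the nonincreasing function $\epsilon^2$:
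\[
\int (W\epsilon^2q^2)(t)+\|\epsilon r\|_W^2\lesssim\int (W\epsilon^2q^2)(s)+\|\epsilon^2q\|_W^2+\epsilon_*^2\|R\|_W^2 .
\]
Combined with \eqref{en1}, this gives \eqref{en2} once $\epsilon_*$ is small enough. \qed

\section{Global Existence and Decay}\label{s.global}

We now prove the following theorem, which does not use the size of the norms in \eqref{loc}.

\begin{theorem}\label{global}
Let $\epsilon_0>0$ be small enough, depending only on \eqref{rd} and the wave train. Assume \eqref{small} with $\delta=\epsilon_0^2$, and set
\[
N=4+800\|\beta\phi_0\|_{L^\infty},\qquad \epsilon(t)=\big(\epsilon_0^{-2}+t/N\big)^{-1/2}.
\]
Then $u$ and $\phi$ are global, $|\beta\phi|\le N/400$, and
\begin{equation}\label{boot}
|\beta q|,\,|r|,\,|v|\le\epsilon(t).
\end{equation}
\end{theorem}

At $t=0$ the three quantities in \eqref{boot} are $O(\epsilon_0^2)$. For the rest of this section we suppose that \eqref{boot} holds on $[0,t_1]$, and we put $\eta=\epsilon(t_1)$. We will show that it holds at time $t_1$ with $\eta/2$ on the right. No constant in this section depends on $N$, $t_1$ or $\epsilon_0$.

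\subsection{Local Bounds and Rescaling}

Let
\[
t_0=\max\{0,\ t_1-N/(2\eta^2)\},\qquad T=\eta^2(t_1-t_0)\le N/2 .
\]
On $[t_0,t_1]$ we have $\eta\le\epsilon\le\sqrt2\,\eta$. If $t_0>0$, then $T=N/2$ and $\epsilon(t_0)=\sqrt2\,\eta$.

\begin{lemma}\label{local}
For every $x_1\in\R$,
\begin{equation}\label{locE}
\int_{|x-x_1|\le1/\eta}E(t_1,x)\ud x+\int_{(t_1-\eta^{-2})_+}^{t_1}\int_{|x-x_1|\le1/\eta}R^2\ud x\ud t\lesssim\eta^3 .
\end{equation}
In particular $|r|+|v|\le C\eta^{3/2}\le\eta/2$ at time $t_1$.
\end{lemma}

\begin{proof}
Let $\Theta(t)=\int_t^{t_1}\epsilon^2$. Since $\epsilon'/\epsilon=-\epsilon^2/(2N)$ and $N\ge4$, we have $\epsilon^4\le\eta^4e^{\Theta/2}$. Apply \eqref{en2} on $[0,t_1]$ with $W=e^{-\eta|x-x_1|-\Theta(t)}$. By \eqref{init} and $\delta^2=\epsilon(0)^4$, its right-hand side is at most a multiple of
\[
\eta^{-1}\epsilon(0)^4e^{-\Theta(0)}+\eta^{-1}\int_0^{t_1}\epsilon^6e^{-\Theta}\ud t\le\eta^3+\eta^3\int_0^{t_1}\epsilon^2e^{-\Theta/2}\ud t\le3\eta^3 .
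\]
On the domains in \eqref{locE} we have $W\ge e^{-3}$. The last claim follows from Sobolev's inequality on unit intervals.
\end{proof}

It remains to improve the bound on $q$. On $[0,T]\times\R$ define
\[
\Phi(t,x)=\beta\phi(t_0+t/\eta^2,\,x/\eta),\qquad \cR(t,x)=\beta\eta^{-2}R(t_0+t/\eta^2,\,x/\eta),
\]
and let $\cH(p)=\beta\eta^{-2}H(\eta p/\beta)$. Then
\begin{equation}\label{scaled}
\Phi_t=\Phi_{xx}+\cH(\Phi_x)+\cR,\qquad |\Phi_x|\le2,
\end{equation}
where $\cH(0)=\cH'(0)=0$ and $\cH''=2+O(\eta)\ge1$ on $[-3,3]$. We must prove that $|\Phi_x(T)|\le1/2$.

Let $Q$ denote any unit square, intersected with the strip under consideration. Lemma \ref{local} also applies at all earlier times, and gives
\begin{equation}\label{unit}
\int_x^{x+1}\Phi_{xx}(t,y)^2\ud y\lesssim1,\qquad \iint_Q\cR^2\lesssim\eta^2,\qquad \osc_Q\Phi\lesssim1 .
\end{equation}
The third bound holds because $|\Phi_x|\le2$ and, by the first two, $\iint_Q|\Phi_t|\lesssim1$.

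\begin{lemma}\label{weighted}
Let $K\ge2$, and let $W>0$ be integrable on $[s,t]\times\R\subset[0,T]\times\R$ with $\osc_Q\log W\le K$ for all $Q$. If $K\epsilon_0\le\epsilon_*$, then
\[
\iint W\cR^2\le C_K\eta^2\Big(\int W(s)+\iint W\Phi_{xx}^2\Big).
\]
\end{lemma}

\begin{proof}
The function $z\mapsto\inf_{z'}(\log W(z')+K|z-z'|)$ on the strip is $K$-Lipschitz and lies within $K$ of $\log W$. We may therefore assume that $\log W$ is $K$-Lipschitz. In the original variables, \eqref{adm} then holds with the constant $K\eta$ in place of $\epsilon$. By Lemma \ref{local}, $E$ has average $O(\eta^4)$ on intervals of length $1/\eta$, so $\int WE\le C_K\eta^4\int W$ at the initial time. The claim is now \eqref{en1}, rescaled.
\end{proof}

\subsection{Cole--Hopf Formulas}

If $\cR=0$ and $\cH(p)=p^2$, then $e^\Phi$ solves the heat equation. The next two lemmas say how much of this survives, first over bounded times and then over all times.

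\begin{lemma}\label{short}
Let $0\le s<t\le T$ and $t-s\le\tau$. If $\epsilon_0$ is small depending on $\tau$, then
\[
\big\|\Phi(t)-\log\big(G_{t-s}*e^{\Phi(s)}\big)\big\|_{L^\infty}\le C_\tau\eta .
\]
\end{lemma}

\begin{proof}
The function $h=e^\Phi$ solves $h_t=h_{xx}+(\cR+O(\eta))h$. By \eqref{scaled} and \eqref{unit}, $h(t',y)\le C_\tau e^{2|x-y|}h(t,x)$ for $s\le t'\le t$. Duhamel's formula gives
\[
\Big|1-\frac{(G_{t-s}*h(s))(x)}{h(t,x)}\Big|\le C_\tau\int_s^t\!\!\int G_{t-t'}(x-y)e^{2|x-y|}\big(|\cR(t',y)|+\eta\big)\ud y\ud t'\le C_\tau\eta .
\]
The last step uses Cauchy--Schwarz, \eqref{unit}, and $G_t(y)e^{3|y|}\in L^2((0,\tau)\times\R)$.
\end{proof}

For long times we replace the exponent $y^2/4\tau$ of the heat kernel by the truncated Legendre transform
\[
g_\tau(y)=\max_{|p|\le3}\big(py-\tau\cH(p)\big).
\]
The maximizer is $p=g_\tau'(y)$. It solves $\cH'(p)=y/\tau$ when this is possible, and equals $\pm3$ otherwise. Hence $g_\tau'$ is Lipschitz in $(\tau,y)$ for $\tau\ge1$, and
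\begin{equation}\label{g}
\p_\tau g_\tau=-\cH(g_\tau'),\qquad |g_\tau'|\le3,\qquad 0\le g_\tau''\le1/\tau,\qquad g_\tau(y)=3|y|+O(\tau).
\end{equation}

\begin{lemma}\label{long}
If $0\le s<s+\tau\le T$ and $\tau\ge1$, then for all $x$,
\[
\Big|\Phi(s+\tau,x)-\log\int e^{\Phi(s,x+y)-g_{\tau+1}(y)}\ud y\Big|\lesssim\sqrt\tau .
\]
\end{lemma}

\begin{proof}
Translate so that $s=x=0$. For $0\le t\le\tau$ put
\[
g(t,y)=g_{\tau+1-t}(y),\qquad z(t)=\log\int e^{\Phi-g}\ud y,\qquad w=\Phi-g-z,\qquad \av F=\int Fe^w\ud y .
\]
By \eqref{g} and $|\Phi_y|\le2$, the probability density $e^w$ decays exponentially in $y$, and $z(\tau)=\Phi(\tau,0)+O(1)$. By Cauchy--Schwarz, it is thus enough to prove that $\int_0^\tau(z')^2\lesssim1$.

Subtract $g_t=\cH(g_y)$ from \eqref{scaled} and expand $\cH$ about $g_y$:
\begin{equation}\label{w}
w_t=w_{yy}+w_y^2+bw_y+V-z',\qquad b=\cH'(g_y),\qquad V=\cR+g_{yy}+O(\eta)w_y^2 .
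\end{equation}
Here $|g_{yy}|+|b_y|\lesssim\gamma(t):=(\tau+1-t)^{-1}$, and $\int_0^\tau\gamma^2\le1$. Integration by parts reads $\av{F_y+Fw_y}=0$. Taking $F=w_y$, $b$, $w_y^3$, $bw_y^2$ in turn, we get
\begin{equation}\label{ibp}
\begin{aligned}
\av{w_{yy}+w_y^2}&=0,&\av{bw_y}&=-\av{b_y},\\
\av{3w_y^2w_{yy}+w_y^4}&=0,&\qquad\av{bw_y(2w_{yy}+w_y^2)}&=-\av{b_yw_y^2}.
\end{aligned}
\end{equation}
Since $\av{w_t}=0$, the first line gives $z'=\av{V-b_y}$, so that
\begin{equation}\label{z}
(z')^2\lesssim\av{V^2}+\gamma^2 .
\end{equation}

Let $I=\av{w_y^2}\le25$ be the Fisher information of $e^w$, and let $J=\av{w_{yy}^2}$. The third identity in \eqref{ibp} and Cauchy--Schwarz give $\av{w_y^4}\le9J$. Using \eqref{w}, the second line of \eqref{ibp}, and \eqref{z}, we find
\begin{align*}
I'&=\av{2w_yw_{ty}+w_y^2w_t}=-\av{w_t(2w_{yy}+w_y^2)}\\
&=-2J+\av{b_yw_y^2}-\av{(V-z')(2w_{yy}+w_y^2)}\le-J+C\big(\av{V^2}+\gamma^2\big).
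\end{align*}
Consequently
\begin{equation}\label{J}
\int_0^\tau J\lesssim1+\int_0^\tau\av{V^2}.
\end{equation}

By \eqref{unit} and \eqref{g}, $\Phi-g$ has uniformly bounded oscillation on unit squares. So does $z$, and therefore so does $w$. We can thus use Lemma \ref{weighted} with $W=e^w$ and a fixed $K$. Since $\Phi_{yy}=w_{yy}+g_{yy}$, it gives $\int_0^\tau\av{\cR^2}\lesssim\eta^2(1+\int_0^\tau J)$. The definition of $V$ and the bound $\av{w_y^4}\le9J$ now yield
\[
\int_0^\tau\av{V^2}\lesssim1+\eta^2\int_0^\tau J .
\]
For small $\epsilon_0$, this and \eqref{J} imply $\int_0^\tau\av{V^2}\lesssim1$, and \eqref{z} completes the proof.
\end{proof}

\subsection{Iteration over Scales}

Let $\cM(\ell,a)$ be the set of functions $F$ with $|F(x)-F(y)|\le\ell|x-y|+a$ for all $x,y$. Both formulas above trade the additive constant $a$ for a small increase in the slope $\ell$.

\begin{lemma}\label{convex}
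Suppose $\Phi(s)\in\cM(\ell,a)$, and let $g=-\log G_\tau$ or $g=g_{\tau+1}$. Then the function
$\Psi(x)=\log\int e^{\Phi(s,x+y)-g(y)}\ud y$ satisfies $|\Psi'|\le\ell+\sqrt{2a/\tau}$.
\end{lemma}

\begin{proof}
Comparing integrands shows that $\Psi\in\cM(\ell,a)$. Since $g''\le1/\tau$, the exponent in
\[
\Psi(x)+\frac{x^2}{2\tau}=\log\int\exp\Big(\Phi(s,y)-g(y-x)+\frac{x^2}{2\tau}\Big)\ud y
\]
is convex in $x$. By H\"older's inequality, so is the left-hand side. Hence, for every $y$,
\[
\Psi'(x)y-\frac{y^2}{2\tau}\le\Psi(x+y)-\Psi(x)\le\ell|y|+a .
\]
Optimizing in $y$ gives $\tau(|\Psi'(x)|-\ell)_+^2\le2a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
\emph{The size of $\phi$.} Lemma \ref{short} on successive unit intervals shows that $\|\beta\phi\|_{L^\infty}$ grows by at most $CN\epsilon(t_1)$ between $t_0$ and $t_1$. If $t_0>0$, repeat this with $t_0$ in place of $t_1$, and so on. The values of $\epsilon$ that occur form a geometric sequence bounded by $\epsilon_0$. So on $[0,t_1]$, for small $\epsilon_0$,
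\begin{equation}\label{sup}
|\beta\phi|\le\|\beta\phi_0\|_{L^\infty}+CN\epsilon_0\le N/400 .
\end{equation}
It follows that $\Phi(0)\in\cM(\ell_0,a_0)$ with $\ell_0=1/100$ and $a_0=T/100$. Indeed, if $t_0>0$, then $T=N/2$ and \eqref{sup} applies. If $t_0=0$, then $\eta\ge\epsilon_0/\sqrt2$, so $|\Phi_x(0)|\lesssim\delta/\eta\lesssim\epsilon_0$.

\emph{The slope of $\phi$.} Let $\tau_*\ge1$ be a constant to be chosen. Put $\tau_j=2^{-j}T$ and $s_j=T-\tau_j$, and let $n\ge0$ be the first index with $\tau_n\le2\tau_*$. For $1\le j\le n$, the interval $[s_{j-1},s_j]$ has length $\tau_j>\tau_*$. By induction, Lemmas \ref{long} and \ref{convex} give
\[
\Phi(s_j)\in\cM(\ell_j,a_j),\qquad \ell_j=\ell_{j-1}+2\sqrt{a_{j-1}/\tau_{j-1}},\qquad a_j=C\sqrt{\tau_j}.
\]
On the remaining interval $[s_n,T]$ we use Lemmas \ref{short} and \ref{convex}. They place $\Phi(T)$ within $C_{\tau_*}\eta$ of a function whose Lipschitz constant is at most
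\[
\ell_0+2\sum_{j=0}^n\sqrt{a_j/\tau_j}\le\frac{21}{100}+C\sum_{j=1}^n\tau_j^{-1/4}\le\frac{21}{100}+C\tau_*^{-1/4}.
\]
Fix $\tau_*$ so that this is at most $1/4$. By \eqref{unit}, $\Phi_x(T,x)$ differs from its mean over $[x,x+y]$ by $O(\sqrt y)$ when $0<y\le1$. Taking $y=\eta^{2/3}$, we conclude that
\[
|\Phi_x(T)|\le\frac14+C_{\tau_*}\eta^{1/3}\le\frac12
\]
for small $\epsilon_0$. Together with Lemma \ref{local}, this improves \eqref{boot} at time $t_1$ by a factor of two. By continuity and the continuation criterion of Section \ref{s.mod}, the solution is global and \eqref{boot}, \eqref{sup} hold for all time.
\end{proof}

\begin{remark}
The parameters were fixed in the order $\mu$, $\epsilon_*$, $\tau_*$, $\epsilon_0$, and only $N$ depends on the data. Lemma \ref{long} and the induction serve only to make $\delta$ independent of the data. If $\delta$ may depend on $\|\phi_0\|_{L^\infty}$, one can take $\tau_*=N$, so that $n=0$, and omit both.
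\end{remark}

\section{Asymptotic Convergence}\label{s.asym}

We can now prove Theorem \ref{main}, with $\delta=\epsilon_0^2$. Subtracting a multiple of $2\pi$ from $\phi_0$, we may assume $\|\phi_0\|_{L^\infty}\le2\pi+C\rho$. We may also assume $0<\sigma<1/4$. In this section constants depend on $\rho$ and $\sigma$; in particular $N\lesssim1$.

By Theorem \ref{global}, the function $h=e^{\beta\phi}$ is bounded above and away from zero, and
\begin{equation}\label{h}
h_t=h_{xx}+F,\qquad F=\beta h\big(R+H(q)-\beta q^2\big),\qquad |F|\lesssim|R|+\epsilon^2|q| .
\end{equation}
Set
\[
m(t)=N\epsilon(t)^{-2}=t+N\epsilon_0^{-2},\qquad \|w\|_t^2=\int\Big(1+\frac{x^2}{m(t)}\Big)w^2\ud x,\qquad a=\frac32-2\sigma .
\]

\begin{lemma}\label{force}
The function $Y(t)=\int_0^tm(s)^a\|F(s)\|_s^2\ud s$ satisfies $Y(t)\lesssim1$ for all $t$.
\end{lemma}

\begin{proof}
The weight $W=m^a(1+x^2/m)e^{-\nu|x|}$ satisfies \eqref{adm} on $[0,t]$ for small $\nu>0$, because $\epsilon^2\ge4/m$. The initial term in \eqref{en2} is $O(1)$ by \eqref{init} and \eqref{loc}. Gronwall's inequality then bounds both sides of \eqref{en2} by a constant $C_t$ independent of $\nu$. Letting $\nu\to0$ and using \eqref{h}, we get
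\begin{equation}\label{Y}
Y(t)\le C_t,\qquad Y(t)\lesssim1+\int_0^tm(s)^{a-2}\|h_x(s)\|_s^2\ud s .
\end{equation}

We estimate $h_x$ by Duhamel's formula. Since $m$ is increasing and $m(t)\ge\max\{1,t\}$, Young's inequality gives
\begin{align*}
\|G_t*h_x(0)\|_t&\le\|G_t\|_t\|h_x(0)\|_{L^1}+m(t)^{-1/2}\|xh_x(0)\|_{L^2}\lesssim t^{-1/4},\\
\|\p_xG_{t-s}*F(s)\|_t&\lesssim(t-s)^{-1/2}\|F(s)\|_s .
\end{align*}
By Cauchy--Schwarz and $\int_0^t(t-s)^{-1/2}m(s)^{-1/2}\ud s\le\pi$, it follows that
\[
\|h_x(t)\|_t^2\lesssim t^{-1/2}+\int_0^t(t-s)^{-1/2}m(s)^{1/2}\|F(s)\|_s^2\ud s .
\]
Insert this into \eqref{Y} and exchange the integrals. Since $a<3/2$, we have $\int_s^\infty m(t)^{a-2}(t-s)^{-1/2}\ud t=Cm(s)^{a-3/2}$. Therefore, for any $t_2>0$,
\[
Y(t)\le C+C\int_0^t\frac{Y'(s)}{m(s)}\ud s\le C+CY(t_2)+\frac C{t_2}Y(t).
\]
Take $t_2=2C$ and use the first bound in \eqref{Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
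Since $u$ is bounded, we may assume $t\ge1$. By Duhamel's formula, Cauchy--Schwarz and Lemma \ref{force},
\begin{align*}
|h(t,x)-(G_t*h(0))(x)|^2&\lesssim\int_0^tm(s)^{-a}\int\frac{G_{t-s}(x-y)^2}{1+y^2/m(s)}\ud y\ud s\\
&\lesssim\frac1t\int_0^{t/2}s^{\frac12-a}\ud s+t^{-a}\int_{t/2}^t(t-s)^{-\frac12}\ud s\lesssim t^{-1+2\sigma}.
\end{align*}
By \eqref{loc}, $\int(1+|x|)|\phi_0'|\lesssim1$. So $h(0)$ differs from the step function $e^{\beta\phi_-}(1+A\mathbf 1_{\{x>0\}})$ by $O(1)$ in $L^1$, and we obtain
\[
h(t,x)=e^{\beta\phi_-}\big(1+Ae_*(x/\sqrt t)\big)+O(t^{-\frac12+\sigma}).
\]
Both $h$ and the main term are bounded away from zero. Taking logarithms gives $\phi=\phi^*(x/\sqrt t)+O(t^{-1/2+\sigma})$, and replacing $\sqrt t$ by $\sqrt{1+t}$ costs $O(1/t)$. Finally, $|u-u_0(\psi;k)|\lesssim\epsilon(t)\lesssim t^{-1/2}$ by \eqref{ansatz} and \eqref{boot}. In the original variables this is \eqref{concl}.
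\end{proof}

\section{Discussion and Outlook}

Localization of the data was used only in Section \ref{s.asym}, and boundedness of $\phi_0$ entered Section \ref{s.global} only through $N$. The proof therefore also says something about wavenumber offsets, where $\phi_0'$ has different limits at $\pm\infty$. Whether such solutions stay close to a modulated wave train for all time is raised as an open question in \cite{IS,AdR}.

\begin{corollary}
Assume Hypothesis \ref{hyp} and $\beta\neq0$, and let $\epsilon_0$ be small enough. Suppose that $\phi_0'\in C^0_{ub}$ and $v_0\in H^2$ satisfy \eqref{small} with $\delta=\epsilon_0^2$; the phase $\phi_0$ may be unbounded. Then the solution with data $u_0(kx+\phi_0;k)+v_0$ is global. In the coordinates of Section \ref{s.mod}, it satisfies
\[
|\psi_x-k|\le C\epsilon_0,\qquad |u-u_0(\psi;\psi_x)|\le C\epsilon_0^{3/2}\qquad\text{for all }t\ge0,
\]
with $C$ depending only on \eqref{rd} and the wave train.
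\end{corollary}

\begin{proof}
Repeat Section \ref{s.global} with $N=\infty$, that is, with $\epsilon\equiv\epsilon_0$. Then $t_0=0$ always, so \eqref{sup} is not needed. The two bounds are \eqref{boot} and Lemma \ref{local}.
\end{proof}

The corollary does not identify the large-time profile. One expects a viscous shock or a rarefaction wave in the wavenumber, according to the sign of the offset, and we do not prove this here. We also leave aside the case $\beta=0$, since Lemma \ref{long} depends on the strict convexity of $\cH$.

\end{document}
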